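\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp $L_p-L_q$ bounds for sums of uniforms]{Sharp $L_p-L_q$ bounds for sums of independent uniform random variables, $0\leq p<q<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $0\leq p<q<\infty$, we find the best constant in the comparison of the $q$-norm with the $p$-norm of weighted sums of independent uniform random variables. The extremiser is either the Gaussian limit or the sum of two uniforms, and both cases occur.
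\end{abstract}

\maketitle

\section{Introduction and results}

Khinchin's inequality says that all $L_p$ norms of a weighted sum of independent random signs are comparable. Haagerup \cite{H} found the best constants when one of the two exponents is $2$. That case is special because the $L_2$ norm is an explicit function of the weights, and much less is known about two general exponents. This paper solves the problem for the uniform distribution, for every pair of nonnegative exponents.

\subsection{Moments}
Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$, and let $Z$ be a standard Gaussian. We write $\|Y\|_p=(\E|Y|^p)^{1/p}$ for $p>0$ and $\|Y\|_0=\exp\E\log|Y|$. For $0\leq p<q$, let $C_{p,q}$ be the least constant such that
\[
\|S\|_q\leq C_{p,q}\|S\|_p\qquad\text{for all nonzero sums } S=\sum_{j=1}^n a_jU_j .
\]

Lata\l a and Oleszkiewicz \cite{LO} determined $C_{2,q}$ for $q>2$ and $C_{p,2}$ for $1\leq p<2$. The main theorem of Chasapis, Gurushankar and Tkocz \cite{CGT} is the sharp bound
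\begin{equation}\label{eq:CGT}
\|S\|_p\geq\|Z\|_p\|S\|_2,\qquad 0<p<1.
\end{equation}
Together, these give $C_{p,q}=\|Z\|_q/\|Z\|_p$ for $p\leq2\leq q$. Since $U_1$ is a series of random signs, the same formula holds when $p$ and $q$ are positive even integers, by Nayar and Oleszkiewicz \cite{NO}, and when $p=4$, by Bara\'nski, Murawski, Nayar and Oleszkiewicz \cite{BMNO}. See \cite{CS,GQ} for recent refinements of these two cases. For negative $p$ and $q=2$, Chasapis, K\"onig and Tkocz \cite{CKT} found a phase transition between $Z$ and $U_1+U_2$. Their result extends Ball's cube slicing inequality \cite{B}, which has recently received a short proof in \cite{TT}. We know of no pair $0\leq p<q<2$ for which $C_{p,q}$ had been determined.

Throughout, $X=U_1+U_2$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $0\leq p<q<\infty$,
\[
C_{p,q}=\max\left\{\frac{\|Z\|_q}{\|Z\|_p},\ \frac{\|X\|_q}{\|X\|_p}\right\}.
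\]
\end{theorem}

The case $0<p<1$, $q=2$ is \eqref{eq:CGT}. The proof does not use any of the sharp inequalities quoted above.

\subsection{The phase transition}
We have $\E|X|^p=\frac{2^{p+1}}{(p+1)(p+2)}$ and $\E|Z|^p=\frac{2^{p/2}}{\sqrt\pi}\Gamma(\frac{p+1}{2})$. Thus the maximum in Theorem \ref{thm:main} is decided by the function
\[
\Lambda(p)=\log\frac{\|X\|_p}{\|\sqrt{2/3}\,Z\|_p}=\frac1p\log\frac{3^{p/2}\sqrt\pi}{(p+2)\Gamma(\frac{p+3}{2})},
\]
extended continuously to $p=0$. By Lemma \ref{lm:Lambda} below, $\Lambda$ increases on an interval $[0,p_0]$ and decreases afterwards, and $\Lambda(q_0)=\Lambda(0)$ for a unique $q_0>p_0$. Numerically, $p_0=0.19..$ and $q_0=0.40..$.

\begin{corollary}\label{cor}
(a) For every $S$, the function $p\mapsto\|S\|_p/\|Z\|_p$ is nonincreasing on $[p_0,\infty)$, and $p_0$ cannot be lowered.

(b) If $q\geq q_0$, then $C_{p,q}=\|Z\|_q/\|Z\|_p$ for all $0\leq p<q$.

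(c) If $q\leq p_0$, then $C_{p,q}=\|X\|_q/\|X\|_p>\|Z\|_q/\|Z\|_p$ for all $0\leq p<q$.

(d) For every $S$, we have $\Var\log|S|\leq\frac54$, with equality for $S=X$.
\end{corollary}

For example, (b) inserts a term into \eqref{eq:CGT}: for $0\leq p<1$,
\[
\frac{\|S\|_p}{\|Z\|_p}\geq\frac{\|S\|_1}{\|Z\|_1}\geq\|S\|_2 .
\]

\subsection{Organisation of the paper}
Section \ref{sec:proof} reduces Theorem \ref{thm:main} to two statements about characteristic functions, for $q<2$, and a replacement argument, for $p\geq2$. Section \ref{sec:lemmas} contains the auxiliary estimates. The two statements are proved in Section \ref{sec:int}, and the replacement is carried out in Section \ref{sec:ind}. Corollary \ref{cor} is derived in Section \ref{sec:cor}.

\section{Proof of the main result}\label{sec:proof}

\subsection{Overview}
For $q<2$ we start from the Fourier formula for moments, as in \cite{H,CGT}. With two nontrivial moments, the resulting weight changes sign, so an upper bound on the characteristic function $\phi_S$ is no longer enough. We cut $\phi_S$ at its first zero. Before the zero, we compare its inverse function with a power mean of the inverse functions for $X$ and for a Gaussian. This step is inspired by the distribution function method of Nazarov and Podkorytov \cite{NP}; the relation we establish is known in reliability theory as the star order \cite{BP}. We then bound the oscillating tail of $\phi_S$ by a multiple of the tail of $\phi_X$. The same interpolation parameter works in both steps, which makes the argument sharp at both extremisers.

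For $p\geq2$ we replace the summands by Gaussians one at a time, keeping the $p$-th moment fixed. Each step combines log-concavity with an interlacing argument of the kind used in \cite{ENT}.

\subsection{Details}
The lower bound on $C_{p,q}$ comes from $S=X$ and from $S=n^{-1/2}\sum_{j\leq n}U_j$, $n\to\infty$. The moments of the latter sums converge, also for $p=0$, since these sums are uniformly subgaussian and have uniformly bounded densities.

For the upper bound, first fix $0<p<q<2$ and put $\nu=q-p$. By symmetry and continuity, we may assume that $n\geq2$ and $a_1\geq\dots\geq a_n>0$. Write $\sinc t=\frac{\sin t}{t}$, so that $\phi_S(t)=\prod_j\sinc(a_jt)$. For a symmetric $Y\in L_2$ and $0<r<2$,
\begin{equation}\label{eq:fourier}
A_r(Y):=r\int_0^\infty\frac{1-\phi_Y(t)}{t^{r+1}}\dd t=2^{-r/2}\,\Gamma\left(1-\frac r2\right)\frac{\E|Y|^r}{\E|Z|^r}.
\end{equation}
Indeed, by scaling, the integral is proportional to $\E|Y|^r$, and $Y=Z$ gives the constant.

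Let $\kappa=e^{2\Lambda(p)}$ and $G=\sqrt{2\kappa/3}\,Z$, so that $\|G\|_p=\|X\|_p$. Let $Y_*\in\{X,G\}$ be the variable with the larger $q$-norm, and set
\[
t_0=\left(\frac{A_p(Y_*)}{A_q(Y_*)}\right)^{1/\nu},\qquad W(t)=t^{-p-1}\left(1-(t_0/t)^\nu\right).
\]
Lemmas \ref{lm:Lambda} and \ref{lm:t0} give
\begin{equation}\label{eq:params}
1\leq\kappa<1.075,\qquad t_0<1.26.
\end{equation}
Define $\cL(Y)=\int_0^\infty(\phi_Y(t)-\mathbf 1_{t<t_0})W(t)\dd t$. By \eqref{eq:fourier},
\[
\frac{\cL(Y)-\cL(Y_*)}{A_p(Y_*)}=\frac1q\left(\frac{\E|Y|^q}{\E|Y_*|^q}-1\right)-\frac1p\left(\frac{\E|Y|^p}{\E|Y_*|^p}-1\right).
\]
In particular, $\cL(X),\cL(G)\leq\cL(Y_*)$. By Bernoulli's inequality, $\cL(S)\leq\cL(Y_*)$ implies $\|S\|_q/\|Y_*\|_q\leq\|S\|_p/\|Y_*\|_p$. It therefore suffices to show that, after a suitable rescaling of $S$,
\begin{equation}\label{eq:goal}
\cL(S)\leq\theta\cL(X)+(1-\theta)\cL(G)
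\end{equation}
for some $\theta\in[0,1]$. We take
\begin{equation}\label{eq:theta}
\theta=\beta^k,\qquad\beta=\frac{a_1^2+a_2^2}{\sum_j a_j^2},\qquad k=\frac83+\frac{5p}{12}.
\end{equation}

For $Y\in\{S,X,G\}$ and $s>0$, let $\tau_Y(s)$ be the least positive solution of $\phi_Y(t)=e^{-2s}$. Define $\tau(s)$ by
\[
\tau^{-p}=\theta\tau_X^{-p}+(1-\theta)\tau_G^{-p}.
\]

\begin{theorem}\label{thm:lobe}
The function $\tau_S/\tau$ is nonincreasing on $(0,\infty)$.
\end{theorem}

The function $\tau$ increases from $0$ to a limit which is at least $\pi$, so $\tau(s_0)=t_0$ for some $s_0$. We rescale $S$, which does not affect $\beta$, so that
\begin{equation}\label{eq:scale}
\tau_S(s_0)=\tau(s_0)=t_0.
\end{equation}

\begin{theorem}\label{thm:tail}
Under \eqref{eq:scale}, we have $\displaystyle\int_{\pi/a_1}^\infty\phi_SW\leq\theta\int_\pi^\infty\phi_XW$.
\end{theorem}

These two theorems imply \eqref{eq:goal}. To see this, let $\Psi(t)=\int_{t_0}^tW$. This function is nonnegative, decreases on $(0,t_0)$, increases on $(t_0,\infty)$, and is a convex function of $t^{-p}$. Put $\cL_0(Y)=\int_0^\infty\Psi(\tau_Y(s))\,2e^{-2s}\dd s$. Since $\Psi(x)=\int_0^\infty(\mathbf 1_{t<x}-\mathbf 1_{t<t_0})W(t)\dd t$, with a nonnegative integrand, Fubini's theorem gives
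\[
\cL(S)=\cL_0(S)+\int_{\pi/a_1}^\infty\phi_SW,\qquad\cL(X)=\cL_0(X)+\int_\pi^\infty\phi_XW,
\]
and $\cL(G)=\cL_0(G)$. By Theorem \ref{thm:lobe} and \eqref{eq:scale}, $\tau_S(s)$ lies between $\tau(s)$ and $t_0$ for every $s$. Hence
\[
\Psi(\tau_S)\leq\Psi(\tau)\leq\theta\Psi(\tau_X)+(1-\theta)\Psi(\tau_G).
\]
Integrating and adding Theorem \ref{thm:tail} yields \eqref{eq:goal}.

By continuity, Theorem \ref{thm:main} now holds for $0\leq p<q\leq2$. The next result covers $p\geq2$.

\begin{theorem}\label{thm:large}
For $2\leq p<q$, we have $\|S\|_q/\|S\|_p\leq\|Z\|_q/\|Z\|_p$.
\end{theorem}

Finally, let $p<2<q$. Since $\Lambda(p)\geq0=\Lambda(2)$, the constant $C_{p,2}$ is Gaussian, and so $C_{p,q}\leq C_{p,2}C_{2,q}=\|Z\|_q/\|Z\|_p$. This completes the proof of Theorem \ref{thm:main}.

\section{Auxiliary lemmas}\label{sec:lemmas}

\subsection{Lemmas concerning the sinc function}
For $0\leq t<\pi$, let $h(t)=-\log\sinc t$. By Euler's product, $h(t)=\sum_{j\geq1}c_jt^{2j}$ with $c_j>0$ and $c_1=\frac16$. Using $s=h(t)$ as the variable, so that $t=\tau_X(s)$, define
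\[
\eta(s)=\frac{th'(t)}{2}=\frac{1-t\cot t}{2},\qquad\zeta(s)=\eta(s)-s,\qquad\chi(s)=\frac{6s}{t^2}.
\]
Then $\frac{\mathrm d\log t}{\mathrm ds}=\frac1{2\eta}$, and $\chi$ increases from $\chi(0+)=1$.

\begin{lemma}\label{lm:zeta}
The function $\zeta$ is increasing and convex. Moreover,
\[
\zeta(s)\geq\tfrac25(e^s-1-s),\qquad\zeta'(s)\leq\tfrac12(e^s-1),\qquad\chi(s)\leq1+0.305s+0.031s^2.
\]
\end{lemma}
\begin{proof}
We have $\eta'=\sum j^2c_jt^{2j}/\sum jc_jt^{2j}$. This exceeds $1$, and it increases by the Cauchy--Schwarz inequality, which gives the first claim. Since $t^2/\sin^2t=e^{2s}$, direct differentiation also gives
\begin{equation}\label{eq:ode}
\eta'=\frac12+\frac{e^{2s}-1}{4\eta}.
\end{equation}
Suppose that $y(0)=0$, $y>0$ on $(0,\infty)$ and $y(4y'-2)\leq e^{2s}-1$. Then $\eta\geq y$, because $\eta-y$ vanishes at $0$ and has a positive derivative wherever it is negative. The function $y=\sinh s$ qualifies, and inserting $\eta\geq\sinh s$ into \eqref{eq:ode} gives the bound on $\zeta'$. The function $y=s+\frac25(e^s-1-s)$ also qualifies, since
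\[
25\left(e^{2s}-1-y(4y'-2)\right)=\sum_{j\geq3}(9\cdot2^j+12-24j)\frac{s^j}{j!}\geq0.
\]
Finally, Euler's product and Bernoulli's inequality give $\sinc t\geq(1-t^2/\pi^2)^{\pi^2/6}$. With $z=6s/\pi^2$, this reads $\chi\leq z/(1-e^{-z})$, and $z/(1-e^{-z})\leq1+\frac z2+\frac{z^2}{12}$.
\end{proof}

\begin{lemma}\label{lm:key}
Let $0<p<2$, $k=\frac83+\frac{5p}{12}$ and $\Omega(s)=\dfrac{\eta(s)}{s\,\zeta(s)\chi(s)^{p/2}}$. For $0<\beta\leq1$ and $s>0$,
\[
\frac1{\zeta(\beta s)}-\frac1{\zeta(s)}\leq(\beta^{-k}-1)\,\Omega(s).
\]
\end{lemma}
\begin{proof}
Put $\rho=s\zeta'/\zeta$ and $w=s/\eta\in(0,1)$. The identity
\[
\left(2-\frac{2s}3+\frac{s^2}{15}\right)\frac{e^s-1-s}{s^2}=1+\sum_{j\geq2}\frac{(j-3)(j-4)}{15(j+2)!}s^j
\]
shows that the left side is at least $1$. Thus Lemma \ref{lm:zeta} gives
\begin{align*}
\rho&\leq\frac54\left(s+\frac{s^2}{e^s-1-s}\right)\leq\frac52+\frac{5s}{12}+\frac{s^2}{12},\\
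\frac1w&\geq1+\frac s5+\frac{s^2}{15}+\frac{s^3}{60}+\frac{s^4}{300}.
\end{align*}
Consequently,
\begin{align*}
\tfrac5{3w}-(\rho-1)&\geq\tfrac16-\tfrac s{12}+\tfrac{s^2}{36}>0,\\
\tfrac3{2w}-(\rho-2)&\geq1-\tfrac{7s}{60}+\tfrac{s^2}{60}>0,\\
\tfrac7{2w}-\rho\chi&\geq1-0.48s-0.055s^2+0.02s^3+0.009s^4\\
&\geq0.775-0.56s+0.115s^2>0,
\end{align*}
where the last line uses $s^3\geq4s^2-4s$ and $s^4\geq10s^2-25$. In other words,
\[
\rho w\leq1+(\rho-1)w\leq\tfrac83,\qquad2+(\rho-2)w\leq\tfrac72,\qquad\rho w\chi\leq\tfrac72.
\]
Take convex combinations with weights $1-\frac p2$ and $\frac p2$, and use $\chi^{p/2}\leq1-\frac p2+\frac p2\chi$. We obtain
\begin{equation}\label{eq:two}
1+(\rho-1)w+\tfrac p2(1-w)\leq k,\qquad\rho w\chi^{p/2}\leq k.
\end{equation}
Since $s\chi'/\chi=1-w$ and $s\eta'/\eta=w+\rho(1-w)$, the first inequality in \eqref{eq:two} says that $s^k\Omega(s)$ is nondecreasing. The second says that $s\zeta'/\zeta^2\leq k\Omega$. Hence, for $v\leq s$,
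\[
\frac{\zeta'(v)}{\zeta(v)^2}\leq\frac{k\Omega(v)}v\leq\frac{ks^k}{v^{k+1}}\Omega(s).
\]
Integrate over $v\in[\beta s,s]$.
\end{proof}

\begin{lemma}\label{lm:damp}
If $0<x\leq1$ and $u\geq\pi x$, then $|\sinc u|\leq(1+x^2/2)^{-\pi^2/3}$.
\end{lemma}
\begin{proof}
For $u\leq\pi$, we have $\sinc u\leq e^{-u^2/6}\leq e^{-\pi^2x^2/6}$, which suffices. For $u\geq\pi$, we have $|\sinc u|\leq\frac14<(3/2)^{-\pi^2/3}$. Here the bound $\frac14$ is trivial for $u\geq4$, and on $[\pi,4]$ it follows from $|\sin4|<\frac\pi4$.
\end{proof}

Let $R(a)=\int_{a\pi}^\infty\sinc^2u\dd u$. We shall use the value $R(1)=\frac\pi2-\mathrm{Si}(2\pi)=0.1526..$, where $\mathrm{Si}(x)=\int_0^x\sinc$.

\begin{lemma}\label{lm:R}
For $a\geq\frac54$, we have $R(1)-R(a)\geq\frac{7(a-1)^2}{8a}R(a)$.
\end{lemma}
\begin{proof}
Let $a\leq\frac32$. We have $\int_\pi^{5\pi/4}\sinc^2\geq(\frac\pi8-\frac14)(\frac{5\pi}4)^{-2}>0.009$, and $\pi\sinc^2>0.1$ on $[\frac{5\pi}4,\frac{3\pi}2]$. So the left side is at least $0.009+0.1(a-\frac54)$. The right side is at most $0.14(a-1)^2/a$. This function is convex, so it remains to compare the values at $a=\frac54$ and $a=\frac32$, namely $0.009>0.007$ and $0.034>0.024$.

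Let $a\geq\frac32$ and $x=1/a$. Writing $\sin^2u=\frac12(1-\cos2u)$ and using the second mean value theorem, we get $R(a)\leq\frac x{2\pi}(1+\frac x\pi)$. Thus
\[
\left(1+\frac{7(a-1)^2}{8a}\right)R(a)\leq\frac1{2\pi}\left(1+\frac x\pi\right)\left(\frac78-\frac{3x}4+\frac{7x^2}8\right).
\]
The right side is convex on $[0,\frac23]$ and is less than $0.15<R(1)$ at both end-points.
\end{proof}

\subsection{Lemmas concerning the weight}
Here $0<p<q<2$, $\nu=q-p$ and $t_0<1.26$. For $0<b\leq\pi/t_0$, set
\[
V_b(u)=\frac{W(u/b)}b=b^pu^{-p-1}\left(1-(bt_0/u)^\nu\right),\qquad F(b)=\int_\pi^\infty\sinc^2(u)V_b(u)\dd u .
\]
Thus $V_1=W$ and $F(b)=\int_{\pi/b}^\infty\sinc^2(bt)W(t)\dd t>0$. Logarithmic differentiation and the inequality $x^\nu-1\geq\nu\log x$ show that
\begin{equation}\label{eq:V}
\text{if } bt_0\leq c,\text{ then }\ \frac{uV_b(u)}{\log(u/c)}\ \text{ is nonincreasing on }(c,\infty).
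\end{equation}

\begin{lemma}\label{lm:F}
The function $\log F(b)$ is concave in $\log b$, and $F(b)\leq b^{p-1}F(1)$ for $b\leq1$.
\end{lemma}
\begin{proof}
We have $F(b)=b^p(I_p-(bt_0)^\nu I_q)$ with $I_r=\int_\pi^\infty\sinc^2(u)u^{-r-1}\dd u$. This gives the first claim, and shows that $b^{1-p}F(b)$ is concave in $b$. It remains to check that its derivative at $b=1$ is nonnegative. Since $(1+\nu)^{1/\nu}t_0\leq et_0<3.43$, this derivative is
\[
I_p-(1+\nu)t_0^\nu I_q\geq\int_\pi^\infty\frac{\sin^2u}{u^{p+3}}\left(1-(3.43/u)^\nu\right)\dd u.
\]
The last factor is concave in $\nu\in[0,2]$. Checking $\nu=2$, we see that it is at least $-0.1\nu$ on $[\pi,3.43]$ and at least $0.1\nu$ on $[\frac{5\pi}4,\frac{3\pi}2]$. Elsewhere it is nonnegative. Also, $\int_\pi^{3.43}\sin^2u\dd u<0.01$. The integral is therefore at least $0.1\nu\pi^{-p-3}\left((\frac23)^5\frac\pi8-0.01\right)>0$.
\end{proof}

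The next lemma deals with two unequal leading weights.

\begin{lemma}\label{lm:J}
Let $a_1\geq a_2>0$, $m=\frac{a_1+a_2}2$ and $M=\big(\frac{a_1^3+a_2^3}2\big)^{1/3}$. If $m\leq1$ and $a_1t_0\leq1.8$, then
\[
J:=\int_{\pi/a_2}^\infty|\sinc(a_1t)\sinc(a_2t)|\,W(t)\dd t\leq\frac{m^p}MF(1).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lm:F}, it suffices to find $b\leq m$ with $J\leq\frac bMF(b)$. Let $a=a_1/a_2$. The case $a=1$ is trivial.

\emph{Case 1: $1<a\leq\frac54$.} We take $b=m$. Let $\delta=\frac{a-1}{a+1}\leq\frac19$. Then $M=m(1+3\delta^2)^{1/3}\leq m(1+\delta^2)$, so it is enough to show that
\begin{equation}\label{eq:case1}
(1-\delta^2)J\leq(1-2\delta^2)F(m).
\end{equation}
Write $V=V_m$ and $u_*=\frac{5\pi}4$. The function $\log(u/1.26)/u$ is unimodal, has its maximum before $u_*$, and is larger at $\pi$ (where it is $0.2908..$) than at $u_*$ (where it is $0.2894..$). By \eqref{eq:V}, $V\geq V(u_*)$ on $[\pi,u_*]$ and $V$ is nonincreasing on $[u_*,\infty)$.

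Substituting $u=mt$, we have $(1-\delta^2)J=\int_\pi^\infty Q(u)u^{-2}V(u)\dd u$, where
\[
Q(u)=|\sin((1+\delta)u)\sin((1-\delta)u)|\,\mathbf 1_{u\geq\pi/(1-\delta)}.
\]
On $[\frac\pi{1-\delta},u_*]$ both sines are nonpositive, so $Q=\sin^2u-\sin^2(\delta u)$. Hence, on all of $[\pi,u_*]$,
\[
\frac{\sin^2u-Q(u)}{\delta^2u^2}\geq\mu(u):=\min\left\{81\sinc^2u,\ \sinc^2(u/9)\right\}\geq2\sinc^2u.
\]
The two terms in the minimum cross at $\frac{9\pi}8$, and
\[
\int_\pi^{u_*}\mu\geq\frac{64}{\pi^2}\left(\frac\pi{16}-\frac{\sqrt2}8\right)+\frac\pi8\sinc^2\frac{5\pi}{36}>0.49.
\]
On $[u_*,\infty)$, the AM--GM inequality gives $Q\leq\sin^2u+\cos(2u)\sin^2(\delta u)$. Let $f(u)=\sinc^2(\delta u)V(u)$. Since $\sin2u_*=1$, integration by parts yields
\[
\int_{u_*}^\infty\cos(2u)f(u)\dd u=\frac12\int_{u_*}^\infty(1-\sin2u)f'(u)\dd u\leq\int_{u_*}^\infty(f')_+\leq\frac{V(u_*)}6.
\]
In the last step we used that $V$ is nonincreasing, and that the positive variation of $\sinc^2$ on $(0,\infty)$ is the sum of its local maxima, which is at most $\sum_{j\geq1}(j\pi)^{-2}=\frac16$. Altogether,
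\begin{align*}
\frac{(1-2\delta^2)F(m)-(1-\delta^2)J}{\delta^2}&\geq\int_\pi^{u_*}(\mu-2\sinc^2)V-2\int_{u_*}^\infty\sinc^2\cdot\,V-\frac{V(u_*)}6\\
&\geq V(u_*)\left(0.49-2R(1)-\frac16\right)>0,
\end{align*}
which proves \eqref{eq:case1}.

\emph{Case 2: $a\geq\frac54$.} We take $b=\sqrt{a_1a_2}$. By the Cauchy--Schwarz inequality,
\[
J^2\leq K\cdot F(a_2),\qquad K=\int_{a\pi}^\infty\sinc^2(u)V_{a_1}(u)\dd u.
\]
The function $\log(u/1.8)/u$ is unimodal, with maximum $0.2043..$ and with value $0.1772..$ at $\pi$. By \eqref{eq:V}, $V_{a_1}(u)\geq\frac67V_{a_1}(u')$ whenever $\pi\leq u\leq u'$. Thus Lemma \ref{lm:R} gives
\[
\frac{F(a_1)}K\geq1+\frac67\cdot\frac{R(1)-R(a)}{R(a)}\geq1+3z,\qquad z=\frac{(a-1)^2}{4a}.
\]
On the other hand, $(M/b)^6=(1+z)(1+4z)^2\leq(1+3z)^3$. Using the concavity in Lemma \ref{lm:F}, we conclude that $J^2\leq(b/M)^2F(a_1)F(a_2)\leq(b/M)^2F(b)^2$.
\end{proof}

\subsection{Lemmas concerning the gamma function}

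\begin{lemma}\label{lm:Lambda}
There is $p_0\in(0,\frac12)$ such that $\Lambda$ is strictly increasing on $[0,p_0]$ and strictly decreasing on $[p_0,\infty)$. Moreover, $1\leq e^{2\Lambda}<1.075$ on $[0,2]$.
\end{lemma}
\begin{proof}
Let $\ell(p)=p\Lambda(p)$. Then
\[
(p+2)^2\ell''(p)=1-\sum_{j\geq1}\left(\frac{p+2}{p+2j+1}\right)^2
\]
is strictly decreasing, and $\ell''(0)=\frac54-\frac{\pi^2}8\in(0,0.017)$. So $p^2\Lambda'(p)=\int_0^pr\ell''(r)\dd r$ is positive near $0$ and changes sign at most once. Since $\Lambda(\frac12)=0.0302..$ is less than $\Lambda(0)=0.0310..$, it does change sign, at some $p_0<\frac12$. As $\Lambda(2)=0$, we have $\Lambda\geq0$ on $[0,2]$. Finally, $\ell''<0.017$ gives $\Lambda(p_0)\leq\Lambda(0)+0.017p_0/2<0.0354$.
\end{proof}

\begin{lemma}\label{lm:t0}
The number $t_0$ defined in Section \ref{sec:proof} satisfies $t_0<1.26$.
\end{lemma}
\begin{proof}
By the choice of $Y_*$, we have $t_0^{q-p}\leq A_p(X)/A_q(X)$. By \eqref{eq:fourier},
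\[
A_r(X)=\frac{\sqrt\pi\,\Gamma(1-\frac r2)}{(r+2)\Gamma(\frac{r+3}2)}.
\]
Since $(\log\Gamma)''$ is decreasing, $\log A_r(X)$ is convex on $[0,2)$. Its derivative at $0$ is $\gamma+\log2-\frac32=-0.2296..$, where $\gamma$ is Euler's constant. Hence $t_0<e^{0.23}<1.26$.
\end{proof}

\section{The characteristic function: proofs of Theorems \ref{thm:lobe} and \ref{thm:tail}}\label{sec:int}

Since $\tau_G(s)^2=6s/\kappa$, we have
\begin{equation}\label{eq:ratio}
\left(\frac{\tau_X}\tau\right)^p=\theta+(1-\theta)\left(\frac\kappa\chi\right)^{p/2}.
\end{equation}
Since $h(t)/t^2$ is increasing, we also have
\begin{equation}\label{eq:share}
h(a_1t)+h(a_2t)\geq\beta\sum_jh(a_jt),\qquad0<t<\pi/a_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lobe}]
Let $s_j=h(a_j\tau_S(s))$ for $1\leq j\leq n$. Then $\sum_js_j=2s$, and $s_1+s_2\geq2\beta s$ by \eqref{eq:share}. As $\zeta$ is nonnegative, increasing and convex,
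\[
(\log\tau_S)'=\frac1{\sum_j\eta(s_j)}=\frac1{2s+\sum_j\zeta(s_j)}\leq\frac1{2s}\left(1-\frac{\zeta(\beta s)}{s+\zeta(\beta s)}\right).
\]
On the other hand, with $\vartheta=\theta(\tau/\tau_X)^p$,
\[
(\log\tau)'=\frac\vartheta{2\eta(s)}+\frac{1-\vartheta}{2s}=\frac1{2s}\left(1-\frac{\vartheta\zeta(s)}{\eta(s)}\right).
\]
It therefore suffices to show that $1+s/\zeta(\beta s)\leq\eta(s)/(\vartheta\zeta(s))$. By \eqref{eq:ratio} and $\kappa\geq1$, we have $1/\vartheta\geq1+(\beta^{-k}-1)\chi^{-p/2}$. Thus
\[
\frac{\eta(s)}{\vartheta\zeta(s)}\geq1+\frac s{\zeta(s)}+(\beta^{-k}-1)\,s\,\Omega(s),
\]
and Lemma \ref{lm:key} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $m$, $M$ and $J$ be as in Lemma \ref{lm:J}.

\emph{Step 1: the scale of $S$.} We claim that
\begin{equation}\label{eq:size}
a_1t_0<1.8,\qquad m\leq\beta^{1/3},\qquad\text{and}\qquad M\geq\beta^{0.6}\ \text{ if } p\leq1.
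\end{equation}
Let $u_0=\tau_X(s_0)$. By \eqref{eq:ratio} and \eqref{eq:params}, $u_0\leq\sqrt\kappa\,t_0<1.31$. Hence
\[
s_0<h(1.31)<0.305,\qquad\chi(s_0)<\frac{6h(1.31)}{1.31^2}<1.065.
\]
By \eqref{eq:scale}, $h(a_1t_0)\leq2s_0<0.61<h(1.8)$, which is the first claim.

By Theorem \ref{thm:lobe}, $\tau_S\geq\tau$ on $(0,s_0)$. As $s\to0$, we have $(\tau_X/\tau_S)^2\to\frac12\sum_ja_j^2$. So \eqref{eq:ratio} and $1-\theta\leq k\log(1/\beta)$ give
\[
\frac12\sum_ja_j^2\leq\left(\theta+(1-\theta)\kappa^{p/2}\right)^{2/p}\leq1+0.075(1-\theta)\leq\beta^{-0.075k}.
\]
Since $k\leq\frac72$, we get $m^2\leq\frac12(a_1^2+a_2^2)\leq\beta^{1-0.075k}\leq\beta^{2/3}$, the second claim.

On the interval where $h\leq\log2$, Lemma \ref{lm:zeta} gives $\frac{\mathrm d\log\eta}{\mathrm d\log t}=2\eta'\leq3$. Hence $\frac{\mathrm dh}{\mathrm d(t^3)}=\frac{2\eta}{3t^3}$ is nonincreasing there, that is, $h$ is a concave function of $t^3$. As $0.61<\log2$, this and \eqref{eq:share} yield
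\[
h(Mt_0)\geq\frac{h(a_1t_0)+h(a_2t_0)}2\geq\beta s_0=\beta h(u_0)\geq h(\sqrt\beta\,u_0).
\]
By \eqref{eq:ratio} and the AM--GM inequality, $(u_0/t_0)^2\geq\chi(s_0)^{-(1-\theta)}\geq\beta^{0.063k}$. If $p\leq1$, then $0.063k<0.2$, so $M^2\geq\beta(u_0/t_0)^2\geq\beta^{1.2}$. This proves \eqref{eq:size}.

\emph{Step 2: the range $\pi/a_1<t<\pi/a_2$.} Here $t/t_0>\pi/1.8>\sqrt e$, so $\log(t/t_0)/t^2$ is decreasing. By \eqref{eq:V}, so is $W(t)/t$. Therefore $\phi_S(t)W(t)$ equals $\sin(a_1t)$ times the nonnegative decreasing function
\[
\frac{W(t)}{a_1t}\prod_{j\geq2}\sinc(a_jt).
\]
Since $\int_{\pi/a_1}^T\sin(a_1t)\dd t\leq0$ for every $T$, the second mean value theorem gives $\int_{\pi/a_1}^{\pi/a_2}\phi_SW\leq0$.

\emph{Step 3: the range $t\geq\pi/a_2$.} By Lemma \ref{lm:damp},
\[
\prod_{j\geq3}|\sinc(a_jt)|\leq\Bigg(1+\sum_{j\geq3}\frac{a_j^2}{2a_2^2}\Bigg)^{-\pi^2/3}\leq\beta^{\pi^2/3}\leq\beta^{3.28}.
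\]
Combining this with Step 2 and Lemma \ref{lm:J}, which applies by \eqref{eq:size}, we obtain
\[
\int_{\pi/a_1}^\infty\phi_SW\leq\beta^{3.28}J\leq\beta^{3.28}\,\frac{m^p}M\int_\pi^\infty\phi_XW.
\]
If $p\leq1$, then $m^p/M\leq M^{p-1}\leq\beta^{-0.6(1-p)}$, and $3.28-0.6(1-p)\geq k$. If $1\leq p<2$, then $m^p/M\leq m^{p-1}\leq\beta^{(p-1)/3}$, and $3.28+\frac{p-1}3\geq k$. In both cases, $\beta^{3.28}m^p/M\leq\beta^k=\theta$.
\end{proof}

\section{Inductive argument}\label{sec:ind}

In this section we prove Theorem \ref{thm:large}. Let $T$ denote any sum of finitely many independent centred uniform variables and an independent nondegenerate centred Gaussian. Its density $f=e^{-\varphi}$ is even, positive and smooth, and $f,f'$ decay at a Gaussian rate. Since convolution preserves log-concavity, $\varphi$ is convex.

\begin{lemma}\label{lm:shift}
For $0\leq p<q$, the function $r\mapsto\E|T+r|^q/\E|T+r|^p$ is nondecreasing on $[0,\infty)$.
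\end{lemma}
\begin{proof}
Fix $r>0$. Let $\alpha$ be the value of the ratio at $r$, and put $\psi(x)=|x|^q-\alpha|x|^p$, so that $\E\psi(T+r)=0$. With $x_0=\alpha^{1/(q-p)}$, the even function $\psi$ is nonpositive on $[0,x_0]$, and nonnegative and increasing on $[x_0,\infty)$. The derivative of the ratio at $r$ has the sign of
\[
-\int_{\mathbb R}\psi(x)f'(x-r)\dd x=\int_0^\infty D\varphi'f=\int_0^\infty\varphi''(u)\left(\int_u^\infty Df\right)\dd u,
\]
where $D(y)=\psi(r+y)-\psi(r-y)$. It suffices to show that $\int_u^\infty Df\geq0$ for every $u\geq0$.

If $y\geq\max\{x_0-r,0\}$, then $D(y)\geq0$. So we may assume that $0\leq u\leq x_0-r$. Put
\[
I(u)=\int_u^\infty\psi(r+y)f(y)\dd y,\qquad\lambda=\frac{f(x_0+r)}{f(x_0-r)}\in(0,1].
\]
For $u<y<u+2r$ we have $\psi(r-y)\leq0$. Moreover, $f(x+r)/f(x-r)$ is nonincreasing in $x$. Hence
\begin{align*}
\int_u^\infty\psi(r-y)f(y)\dd y&\leq\int_{u+r}^\infty\psi(x)f(x+r)\dd x\\
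&\leq\lambda\int_{u+r}^\infty\psi(x)f(x-r)\dd x=\lambda I(u).
\end{align*}
For $u=0$, this gives $0=\E\psi(T+r)\leq(1+\lambda)I(0)$. As $I$ is nondecreasing on $[0,x_0-r]$, it is nonnegative there. Thus $\int_u^\infty Df\geq(1-\lambda)I(u)\geq0$.
\end{proof}

\begin{lemma}\label{lm:replace}
Let $2\leq p<q$ and $a>0$, and let $U_1,Z$ be independent of $T$. There is $b>0$ such that
\[
\E|T+bZ|^p=\E|T+aU_1|^p,\qquad\E|T+bZ|^q\geq\E|T+aU_1|^q.
\]
\end{lemma}
\begin{proof}
Let $g_p(r)=\E|T+r|^p$. This function is even, and $g_p''(r)=p(p-1)\E|T+r|^{p-2}>0$. By Lemma \ref{lm:shift}, $g_q''/g_p''$ is nondecreasing on $[0,\infty)$. As $g_p'(0)=g_q'(0)=0$, so is $g_q'/g_p'$. Thus, on $[0,\infty)$, $g_q$ is a convex function of the increasing function $g_p$.

By continuity, we can choose $b$ with $\E g_p(bZ)=\E g_p(aU_1)$. Let $\Delta$ be the density of $|bZ|$ minus the density of $|aU_1|$. For some $x_1\in[0,a)$, it is nonpositive on $(x_1,a)$ and nonnegative on $(0,x_1)\cup(a,\infty)$. Choose constants $A,B$ such that $g_q-A-Bg_p$ vanishes at $x_1$ and at $a$. By convexity, this function has the same sign pattern as $\Delta$. Therefore
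\[
\E g_q(bZ)-\E g_q(aU_1)=\int_0^\infty(g_q-A-Bg_p)\Delta\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Start with $S+\varepsilon Z$, where $Z$ is independent of $S$ and $\varepsilon>0$. Apply Lemma \ref{lm:replace} to each of the $n$ uniform summands in turn, with $T$ the sum of all the other terms. We arrive at a centred Gaussian with the same $p$-norm and a $q$-norm at least as large. It remains to let $\varepsilon\to0$.
\end{proof}

\section{The phase transition: proof of Corollary \ref{cor}}\label{sec:cor}

Theorem \ref{thm:main} can be written as
\[
C_{p,q}=\frac{\|Z\|_q}{\|Z\|_p}\exp\big(\max\{0,\Lambda(q)-\Lambda(p)\}\big).
\]
Parts (a), (b) and (c) follow from Lemma \ref{lm:Lambda}, and $S=X$ shows that $p_0$ is optimal in (a). For (d), note that $\log(\|S\|_q/\|S\|_0)=\frac q2\Var\log|S|+o(q)$ as $q\to0$. Hence (c), with $p=0$, gives
\[
\Var\log|S|\leq\Var\log|X|=\frac{\mathrm d^2}{\mathrm dp^2}\Big|_{p=0}\log\frac{2^{p+1}}{(p+1)(p+2)}=\frac54.
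\]
This completes the proof.\hfill$\square$

It is natural to expect that the formula in Theorem \ref{thm:main} holds for all $-1<p<q$. For $q=2$ this is the result of \cite{CKT}. Our tail estimates are not strong enough for negative $p$, and we leave that range open.

\end{document}
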